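\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bet}{b_1^{(2)}}

\begin{document}

\title{Positive First $\ell^2$-Betti Number and $\pi_1$-Semistability at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is a long-standing question whether every finitely presented group is semistable at infinity. We prove that this holds for every finitely presented group that has positive first $\ell^2$-Betti number and fixes a point whenever it acts on an $\R$-tree. More generally, a 1-ended counterexample must either have vanishing first $\ell^2$-Betti number, or act without a fixed point on an $\R$-tree in which each arc stabilizer is periodic or invisible to the first $\ell^2$-cohomology of the group. No curvature hypothesis and no restriction on torsion is needed. The proof converts a failure of semistability into an invariant measure on least-area walls. The general question remains open.
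\end{abstract}

\section{Introduction}

This paper concerns the semistability problem for finitely presented groups. Most solved cases depend on a form of non-positive curvature \cite{BM,Sw,MS,HM,Sh}, or on a subgroup or splitting along which loops can be pushed \cite{M83,MT,GGM,M20}. A catalogue is given in \cite{M25}. Our main hypothesis is instead that a certain number attached to the group is positive.

\medskip
\noindent\textbf{The Problem.} Let a 1-ended finitely presented group $G$ act freely and cocompactly on a simply connected complex $X$. Exhaust $X$ by compact sets $C_0\subset C_1\subset\cdots$ and use a proper base ray to form the inverse sequence of the groups $\pi_1(X-C_n)$. One calls $G$ \emph{semistable at $\infty$} if, in each term, the images of the later terms are eventually constant. Equivalently, all proper rays in $X$ are properly homotopic \cite{Ge}. This implies that $H^2(G;\mathbb ZG)$ is free abelian \cite{GM}. The Problem is to decide whether every such $G$ is semistable at $\infty$.

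\medskip
\noindent\textbf{The approach taken here.} Geoghegan, Guilbault and Mihalik \cite{GGM} obtain semistability by assembling homotopies along a subgroup and transverse to it. We study what a failure of semistability would leave behind in $X$. It produces larger and larger finite cuts, each of least size, in covering spaces of a punctured copy of $X$. Seen from a typical point, these cuts converge to walls in $X$. Because the walls are limits of finite graphs, the $\ell^2$-cohomology of $G$ vanishes along them. If the walls cross one another enough, it vanishes altogether. If they do not, they lead to an action on a tree.

Write $\bet(G)$ for the first $\ell^2$-Betti number. A group has \emph{property} F$\R$ if each of its isometric actions on an $\R$-tree has a fixed point.

\begin{theorem}[Main Theorem, a special case]\label{special}
If $G$ is finitely presented, has property {\rm F}$\R$, and satisfies $\bet(G)>0$, then $G$ is semistable at $\infty$. In particular $H^2(G;\mathbb ZG)$ is free abelian.
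\end{theorem}

\begin{remark}
\begin{enumerate}
\item The closest earlier result is that of Mihalik and Swenson \cite{MS}. They prove semistability for 1-ended finitely presented groups that are hyperbolic relative to 1-ended subgroups and whose boundary has no cut point. There, as here, nothing is assumed about the semistability of subgroups. Our proof uses no hyperbolic space and no boundary.
\item The general version, Theorem \ref{MT}, also applies to groups that act nontrivially on trees. Only actions with special arc stabilizers have to be excluded.
\item We do not solve the Problem. Our theorems say nothing when $\bet(G)=0$. In particular they do not settle the case of ascending HNN extensions, which motivated \cite{GGM}.
\end{enumerate}
\end{remark}

\noindent\textbf{Some examples.} The hypotheses can often be checked from a presentation and the orders of a few elements. Suppose
$G=\langle g_1,\dots,g_n\mid r_1^{n_1},\dots,r_k^{n_k}\rangle$
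is infinite and $r_i$ has order exactly $n_i$ in $G$. Peterson and Thom \cite[Theorem 3.2]{PT} show that $\bet(G)\ge n-1-\sum 1/n_i$. If each $g_i$ and each $g_ig_j$ has finite order, then $G$ has property F$\R$, by Serre's argument \cite[I.6.5]{Se}. In the first two examples the exponents are assumed to be the exact orders.

\begin{example}
The group $\langle a,b\mid a^p,b^q,(ab)^r,w_1^{n_1},\dots,w_k^{n_k}\rangle$ is semistable at $\infty$ whenever
\[
\frac1p+\frac1q+\frac1r+\sum_i\frac1{n_i}<1 .
\]
The words $w_i$ may have any length and may overlap in any way.
\end{example}

\begin{example}
Take a Coxeter group of rank $n$ with all exponents $m_{ij}$ finite, and add relators $w_1^{n_1},\dots,w_k^{n_k}$. The quotient is semistable at $\infty$ if
$\sum_{i<j}1/m_{ij}+\sum_i1/n_i<n/2-1$.
\end{example}

\begin{example}
A group of deficiency at least 2 has $\bet>0$. It maps onto $\mathbb Z$, so Theorem \ref{special} does not apply. If it is 1-ended, Theorem \ref{MT} shows that it is semistable at $\infty$ unless it has an action on an $\R$-tree of the restricted kind described there.
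\end{example}

\noindent\textbf{Outline of the paper.} In \S\ref{covers} we express non-semistability in terms of covering spaces. The Main Theorem is stated in \S\ref{main}, and its proof is sketched in \S\ref{outline}. Least-area walls are studied in \S\ref{minimal}, and an invariant measure on them is built in \S\ref{measure}. In \S\ref{trees} we obtain trees from the pattern of crossings. The relevant stabilizers are analyzed in \S\ref{stabs}, and \S\ref{proof} completes the proof.

\section{Non-semistability and covering spaces}\label{covers}

From now on $G$ is 1-ended and finitely presented. Let $X$ be the 2-skeleton of the universal cover of a closed triangulated 4-manifold with fundamental group $G$. Its vertex and edge sets are $V$ and $E$. Fix $v_0\in V$ and a set $E_0$ of representatives for the $G$-orbits of edges.

For a set $A$ of vertices of a complex, $\delta A$ is the set of edges with exactly one end in $A$. We say these edges are \emph{cut} by $A$. We regard sets of cells as mod 2 cochains, so that $\delta$ is the coboundary and $+$ is symmetric difference. Two facts are used constantly. Since $X$ is simply connected, every mod 2 cocycle of edges has the form $\delta A$. Since $X$ is 1-ended, a set $A\subset V$ with $\delta A$ finite is finite or cofinite.

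\begin{theorem}\label{cov}
Suppose $G$ is not semistable at $\infty$. Then there are a complex $X'$, obtained by deleting finitely many open triangles from $X$, coverings $p_n:Y_n\to X'$, and sets $Z_n$ of vertices of $Y_n$, such that for $n\ge1$:
\begin{enumerate}
\item $\delta Z_n$ is finite, and $p_n$ maps $Z_n$ bijectively onto a cofinite subset of $V$;
\item if $A+Z_n$ is finite, then $p_n(\delta A)$ contains an edge at distance at least $n-1$ from $v_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We can choose connected full subcomplexes $X_0\supset X_1\supset\cdots$ with cofinite vertex sets, with $X_n$ at distance at least $n$ from $v_0$, so that the images of the groups $\pi_1(X_n)$ in $\pi_1(X_0)$ strictly decrease. Base points are taken along a proper ray $r$ in $X_0$. Put $X'=X_0\cup X^1$. Then $\pi_1(X_0)$ is a free factor of $\pi_1(X')$, so the images $\Pi_n$ of $\pi_1(X_n)$ in $\pi_1(X')$ also strictly decrease.

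Let $Y_n$ be the pointed cover corresponding to $\Pi_n$, and lift $r$ at the base point. The component of $p_n^{-1}(X_n)$ containing a tail of this lift maps isomorphically to $X_n$. Its vertex set $Z_n$ satisfies (1). The component of $p_n^{-1}(X_{n-1})$ containing $Z_n$ covers $X_{n-1}$ with degree at least 2, since $\Pi_{n-1}\ne\Pi_n$. If $\delta A$ had no edge over $X_{n-1}$, then $A$ would contain every vertex of this component, and $A+Z_n$ would be infinite.
\end{proof}

\section{The Main Theorem and its definitions}\label{main}

\begin{theorem}[Main Theorem]\label{MT}
Let $G$ be a 1-ended finitely presented group that is not semistable at $\infty$. Then either $\bet(G)=0$, or $G$ acts isometrically and without a fixed point on an $\R$-tree in which each arc stabilizer is negligible or periodic.
\end{theorem}

An arc stabilizer is the pointwise stabilizer of a nondegenerate arc. A group is periodic if all its elements have finite order. We now define ``negligible''.

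Let $\Gamma$ be a connected graph of bounded degree. The gradient of a real function $f$ on its vertices is denoted by $\nabla f$. The \emph{Dirichlet functions} are those with $\nabla f\in\ell^2$. They form a Hilbert space $\D(\Gamma)$, with squared norm $\|\nabla f\|^2+f(o)^2$ for a base vertex $o$. Let $\D_0(\Gamma)$ be the closure of the finitely supported functions. We call $f$ \emph{constant at infinity} if $f\in\D_0(\Gamma)+\R$. The following facts are standard; see \cite[Chapter 9]{LP}.

\begin{itemize}
\item[(D1)] $f$ is constant at infinity if and only if $\nabla f$ is in the closure of $\nabla(\ell^2)$.
\item[(D2)] $\Gamma$ is recurrent if and only if $1\in\D_0(\Gamma)$, and then $\D_0(\Gamma)=\D(\Gamma)$.
\item[(D3)] If $\Gamma$ is transient, each $f\in\D(\Gamma)$ converges almost surely along simple random walk. If the limit is almost surely $0$, then $f\in\D_0(\Gamma)$.
\item[(D4)] Pullback along a Lipschitz map with fibers of bounded cardinality is bounded on $\D$ and preserves $\D_0$.
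\end{itemize}

A subgroup $J\le G$ is \emph{negligible} if, for each finitely generated $J_0\le J$, every Dirichlet function on a Cayley graph of $G$ restricts to a function that is constant at infinity on a Cayley graph of $J_0$.

A finitely generated group has $\bet=0$ exactly when all its Dirichlet functions are constant at infinity. So $G$ is negligible in itself if and only if $\bet(G)=0$, and amenable subgroups are always negligible. By (D4), a subgroup with a negligible subgroup of finite index is negligible.

Let $\Lambda$ be the graph with vertex set $E$ in which two edges of $X$ are adjacent when they are sides of one triangle. By our choice of $X$ it is connected, and $G$ acts on it freely and cocompactly. For any fixed $e\in E$, the Dirichlet functions on $G$ are the functions $g\mapsto f(ge)$ with $f\in\D(\Lambda)$. We will work with $\D(\Lambda)$.

\section{An outline of the proof of the main theorem}\label{outline}

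We replace each $Z_n$ by a finite modification $A_n$ with as few cut edges as possible. Ties are broken by a secondary energy. This is a form of Dunwoody's minimal tracks \cite{Du} and of the exchange argument of Jaco and Rubinstein \cite{JR}. A limit in the sense of Benjamini and Schramm \cite{BS} then gives a $G$-invariant measure on walls in $X$.

The key point is Theorem \ref{mu}(3): every Dirichlet function is constant at infinity on almost every wall. Its proof is a comparison of traces, modeled on Kazhdan's half of L\"uck's approximation theorem \cite{Lu}.

The walls fall into components under the relation of crossing. Unless one component is preserved by $G$, we get an action on a tree. For the translates of a single wall this principle is familiar; see \cite{MSS}.

It remains to understand the stabilizer of a component. We sample countably many walls at random and find a dense set of Dirichlet functions, each with a definite value on every sampled wall. This adapts the use of affiliated operators by Peterson and Thom \cite{PT}. Poisson samples of sets with infinite overlaps are used for a related purpose in \cite{FMW}. Crossing walls turn out to have equal values, which makes the stabilizer negligible. The exception is the case of 2-ended walls that cross like geodesics in a plane. There we appeal to theorems of Bowditch and of Dunwoody and Swenson.

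\section{Minimal half-spaces}\label{minimal}

For $H\subset V$ let $H^c=V-H$, and let $\Gamma_H$ be the subgraph of $\Lambda$ spanned by $\delta H$. We call $H$ a \emph{half-space} if $\Gamma_H$ is infinite and connected. Then $H$ and $H^c$ are infinite. Each spans a connected subgraph of $X$, because the ends in $H$ of two adjacent vertices of $\Gamma_H$ are equal or adjacent, and similarly for $H^c$. Two subsets of $V$ \emph{cross} if each of them, and its complement, meets both the other and its complement.

\begin{lemma}\label{share}
If half-spaces $H$ and $K$ cross, then $\delta H\cap\delta K\ne\emptyset$.
\end{lemma}

\begin{proof}
Otherwise no triangle meets both $\delta H$ and $\delta K$. As $\Gamma_K$ is connected, all ends of edges of $\delta K$ lie on one side of $H$, say in $H$. The connected set $H^c$ then lies in $K$ or in $K^c$.
\end{proof}

The next definitions apply in $X$ and in each $Y_n$. Give edges length 1. A \emph{marked set} is a vertex set $H$ together with a point on each closed edge of $\delta H$. For $e\in\delta H$, let $t(e)$ be the distance from that point to the end of $e$ in $H$. Put $t(e)=1$ if both ends of $e$ are in $H$, and $t(e)=0$ if neither is. For a triangle $\sigma$ let $\lambda(\sigma)$ be the sum of $t$ over its sides.

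Let $\Delta$ be the largest number of triangles on an edge of $X$, and fix $M>3\Delta$. The \emph{cost} of a marked set is the pair
\[
\Big(\,|\delta H|,\ \ \sum_\sigma\lambda(\sigma)\big(3-\lambda(\sigma)\big)+M\sum_{e\in\delta H}\big(t(e)-\tfrac12\big)^2\Big),
\]
ordered lexicographically. Only triangles meeting $\delta H$ contribute. Each term depends only on the marked points, and not on which side is called $H$. The cost may be infinite, but its change is defined when finitely many vertices and marks are altered. A marked set is \emph{minimal} if no such finite change lowers its cost.

If $H$ is minimal and $e\in\delta H$, then
\begin{equation}\label{stat}
0<t(e)<1\qquad\text{and}\qquad\sum_{\sigma\supset e}\big(3-2\lambda(\sigma)\big)+M\big(2t(e)-1\big)=0 .
\end{equation}
Indeed, the second expression is the derivative of the second coordinate of the cost with respect to $t(e)$. It is negative at $t(e)=0$ and positive at $t(e)=1$.

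\begin{lemma}\label{comp}
Let $H\subset V$ be minimal. Each component of $\Gamma_H$ equals $\Gamma_K$ for a half-space $K$ that is minimal with the inherited marked points.
\end{lemma}

\begin{proof}
The vertex set of a component is a cocycle, so it has the form $\delta K$. Put $R=\delta H-\delta K$. For finite $F\subset V$ we have $\delta(H+F)=\delta(K+F)+R$. Thus passing from $K$ to $K+F$ cannot reduce the number of cut edges. If it preserves that number, then $\delta(K+F)$ is disjoint from $R$. No triangle then meets both, so for any marking the change of cost for $K$ is also a change of cost for $H$. Hence $K$ is minimal. If $\delta K$ were finite, a finite change would replace $K$ by $\emptyset$ or $V$ and lower the cost.
\end{proof}

\begin{lemma}\label{exchange}
Let $H$ and $K$ be minimal half-spaces. If $\delta H\cap\delta K$ and $H-K$ are both finite, then $H\subset K$.
\end{lemma}

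\begin{proof}
Replace $H$ by $H\cap K$ and $K$ by $H\cup K$. These are finite changes. Together they reduce the number of cut edges by twice the number of edges from $H-K$ to $K-H$. So there are no such edges, and neither change alters the number of cut edges.

It follows that $\min(t_H,t_K)$ and $\max(t_H,t_K)$ are markings of $H\cap K$ and $H\cup K$. They differ from $t_H$ and $t_K$ only where $t_H>t_K$. Such an edge meets $H-K$ or lies in $\delta H\cap\delta K$, so there are finitely many. The edge terms of the two costs are merely rearranged. The sum of the triangle terms does not increase, since $\lambda(3-\lambda)$ is concave. By minimality neither cost changes, and so $H\cap K$ is minimal too.

Let $e\in\delta H$ satisfy $t_H(e)\le t_K(e)$, as all but finitely many do. Then $H\cap K$ cuts $e$ with the same mark as $H$. Comparing equation (\ref{stat}) for these two sets shows that $t_H\le t_K$ on every edge adjacent to $e$ in $\Lambda$. As $\Gamma_H$ is connected, $\delta H\subset\delta(H\cap K)$. The number of cut edges did not change, so these sets are equal. Therefore $H-K$ is a finite set with empty coboundary, and it is empty.
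\end{proof}

Say that an edge is \emph{inside} a vertex set if both its ends belong to that set. Say that $K$ \emph{splits} $H$ if $\delta H$ has infinitely many edges inside $K$ and infinitely many inside $K^c$.

\begin{corollary}\label{splits}
If minimal half-spaces $H$ and $K$ cross and $\delta H\cap\delta K$ is finite, then one of them splits the other.
\end{corollary}

\begin{proof}
Otherwise, after passing to complements, $\delta H$ has finitely many edges inside $K^c$ and $\delta K$ has finitely many inside $H$. Then $\delta(H-K)$ is finite. As $H^c$ is infinite, $H-K$ is finite. By Lemma \ref{exchange} it is empty.
\end{proof}

\section{An invariant measure on half-spaces}\label{measure}

Let $\Omega\subset2^V$ be the Borel set of half-spaces. Given a measure $\mu$ on $\Omega$ and a measurable set $S\subset\Omega$, both preserved by complementation, define a pseudometric on $V$ by
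\[
d_S(x,y)=\mu\{H\in S: x\in H,\ y\notin H\}.
\]

\begin{theorem}\label{mu}
If $G$ is not semistable at $\infty$, there is a measure $\mu$ on $\Omega$, invariant under $G$ and under complementation, such that:
\begin{enumerate}
\item $d_\Omega$ is finite and unbounded;
\item almost every $H$ admits a minimal marking;
\item for almost every $H$, every $f\in\D(\Lambda)$ is constant at infinity on $\Gamma_H$.
\end{enumerate}
\end{theorem}

The proof occupies this section. Take the data of Theorem \ref{cov}. Among marked sets $A$ in $Y_n$ with $A+Z_n$ finite, choose one, $A_n$, of least cost. The minimum exists, since a given number of cut edges and their adjacent triangles form only finitely many configurations.

\begin{lemma}\label{mult}
Each edge of $X$ has at most two lifts in $\delta A_n$, and each vertex has at most two lifts in $A_n$.
\end{lemma}

\begin{proof}
Let $m(x)$ be the number of points of $A_n$ over $x$. Let $A'$ consist of the points of $A_n$ over vertices with $m=1$. Then $A'+Z_n$ is finite. For an edge $xy$, let $k$ and $k'$ count its lifts in $\delta A_n$ and $\delta A'$. Note that $k\ge|m(x)-m(y)|$.

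If $m(x)=m(y)=1$, then $k'=k\le2$. If exactly one of $m(x),m(y)$ is 1, then $k'=1\le k$. Otherwise $k'=0$. By minimality $k=k'$ on every edge, which proves the first claim. It also shows that $m$ can change along an edge only between 1 and 0 or between 1 and 2. So $m\le2$.
\end{proof}

Fix a spanning tree of $X^1$. A \emph{chart} is a vertex $y$ of $Y_n$ over a point $g_yv_0$ of the orbit $Gv_0$. Lifting the $g_y$-translate of the tree at $y$ gives a map $\phi_y:V\to Y_n$ with $p_n\phi_y(x)=g_yx$. Put $H_y=\phi_y^{-1}(A_n)$. Pull back the marks along those edges that $\phi_y$ carries to edges, and use midpoints on any other cut edges.

Let $L$ be a finite subcomplex of $X$. The loops formed by its edges and the spanning tree bound discs in $X$. If $g_y$ lies outside a finite set, independent of $n$, then the $g_y$-translates of $L$ and of these discs lie in $X'$. In that case $\phi_y$ embeds $L$ in $Y_n$, and we call $y$ \emph{good} for $L$. By Lemma \ref{mult}, the number of bad charts for which $H_y$ meets a given finite set is bounded independently of $n$.

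The marked sets in $X$ form a compact metrizable space. Let $\mathcal M$ be obtained by removing $\emptyset$ and $V$. It is covered by the compact open sets $\{H:e\in\delta H\}$.

Any limit of sets $H_y$ with $g_y\to\infty$ is minimal, since a finite change lowering its cost could be copied to $A_n$ through a good chart. By Theorem \ref{cov}(2), some such limit lies in $\mathcal M$. That limit cuts infinitely many edges, by Lemma \ref{comp}. So after passing to a subsequence, $N_n=|\delta A_n|\to\infty$.

Let $\nu_n$ be the measure on $\mathcal M$ that puts mass $1/N_n$ at $H_y$ for every chart $y$ of $Y_n$ with $H_y\in\mathcal M$. For each edge $e$ we have $\nu_n\{e\in\delta H\}\le1+O(1/N_n)$. So a subsequence converges vaguely to a Radon measure $\nu$. Bad charts make no contribution to the limit. In particular, $\nu$-almost every marked set is minimal.

For $h\in G$, the map $y\mapsto\phi_y(hv_0)$ permutes the charts. On any given finite subcomplex, and for sufficiently good $y$, it replaces $H_y$ by $h^{-1}H_y$. Hence $\nu$ is $G$-invariant. From here on we forget the marks.

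\begin{lemma}\label{unb}
The numbers $\nu\{H: H\text{ separates }x\text{ from }x'\}$, for $x,x'\in V$, are unbounded.
\end{lemma}

\begin{proof}
Suppose they are bounded. Let $\chi_x$ be the indicator function of $\{H:x\in H\}$. These functions form a bounded $G$-invariant subset of the affine Hilbert space $\chi_{v_0}+L^2(\nu)$. Its circumcenter $\theta$ is $G$-invariant. Let $\eta$ be the indicator function of $\{\theta>1/2\}$. The sets $B_x=\{\eta\ne\chi_x\}$ have finite measure and depend equivariantly on $x$.

Given $\varepsilon>0$, choose compact open sets $B'_x\subset2^V-\{\emptyset,V\}$, equivariantly in $x$, with $\nu(B_x+B'_x)<\varepsilon$. Define
\[
H^\#=H+\{x:H\in B'_x\}.
\]
Outside a set of measure $\varepsilon$, the indicator of the event $x\in H^\#$ equals $\eta(H)$. So for each edge $e$ the compact open set $\{H:e\in\delta H^\#\}$ has measure at most $2\varepsilon$.

Apply the same local rule to $A_n$. That is, for $x$ in a set of representatives of the vertex orbits, change the membership of $\phi_y(x)$ whenever $H_y\in B'_x$. Since $\nu_n(B'_x)<\infty$, the result $A_n^\#$ is a finite change of $A_n$. For $e\in E_0$ and sufficiently good $y$, the edge $\phi_y(e)$ is cut by $A_n^\#$ exactly when $e\in\delta H_y^\#$. Therefore
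\[
\lim_n|\delta A_n^\#|/N_n\le2\varepsilon|E_0|.
\]
For small $\varepsilon$ this contradicts the choice of $A_n$.
\end{proof}

\begin{lemma}\label{trace}
For $\nu$-almost every $H$, every $f\in\D(\Lambda)$ is constant at infinity on each component of $\Gamma_H$.
\end{lemma}

\begin{proof}
Let $\Z=\nabla\D(\Lambda)$. This is a closed $G$-invariant subspace of the $\ell^2$ space of the edges of $\Lambda$. Let $\Gamma_n$ be the finite graph with vertex set $\delta A_n$, with adjacency given by the triangles of $Y_n$. It maps to $\Lambda$, at most two-to-one by Lemma \ref{mult}.

For $\Gamma=\Gamma_n$ or $\Gamma=\Gamma_H$, let $T$ be the pullback from $\Z$ to the $\ell^2$ space of the edges of $\Gamma$. Then $\|T\|^2\le2$. On the $\ell^2$ spaces of the vertices and edges of $\Gamma$ we have the positive contractions
\[
Q_0=I-\frac{\nabla^*\nabla}{2\Delta},\qquad Q_1=I-\frac{\nabla\nabla^*}{2\Delta}.
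\]
We identify vertices $e$ and oriented edges $u$ of $\Gamma$ with unit vectors.

Since $\Gamma_n$ is finite, on this graph the image of $T$ lies in the image of $\nabla$. The operators $\nabla\nabla^*$ and $\nabla^*\nabla$ have the same nonzero eigenvalues, with multiplicities. Using the Hilbert--Schmidt norm, we get on $\Gamma_n$
\[
\sum_u\|T^*Q_1^mu\|^2=\|Q_1^mT\|_{HS}^2
\le2\operatorname{tr}\big(Q_1^{2m}|_{\operatorname{im}\nabla}\big)
\le2\sum_e\|Q_0^me\|^2 .
\]
Now $T^*$ is pushforward followed by orthogonal projection to $\Z$. So, for fixed $m$, each summand depends only on a bounded neighborhood in $\Gamma_n$ and its map to $\Lambda$, up to translation by $G$. Let $F_0$ represent the orbits of edges of $\Lambda$. Dividing by $N_n$ and letting $n\to\infty$ gives
\[
\int\sum_{u\in F_0\cap\Gamma_H}\|T^*Q_1^mu\|^2\,d\nu(H)\le2\int\sum_{e\in E_0\cap\delta H}\|Q_0^me\|^2\,d\nu(H).
\]

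Let $m\to\infty$. All components of $\Gamma_H$ are infinite, so $Q_0^m\to0$ strongly. Also $Q_1^m$ converges strongly to the projection $Q$ onto $(\operatorname{im}\nabla)^\perp$. By dominated convergence and $G$-invariance, for almost every $H$ we have $T^*Qu=0$ for all $u$. Thus $QT=0$, and (D1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mu}]
For Borel $S\subset\Omega$ put
\[
\mu(S)=\int\#\{K\in S:\Gamma_K\text{ is a component of }\Gamma_H\}\,d\nu(H).
\]
Then $\mu\{e\in\delta K\}=2\nu\{e\in\delta H\}<\infty$, so $d_\Omega$ is finite. If $H$ separates two vertices, so does one of these $K$. The three assertions now follow from Lemmas \ref{unb}, \ref{comp} and \ref{trace}.
\end{proof}

\section{Trees and crossing components}\label{trees}

Fix $\mu$ as in Theorem \ref{mu}. Let $S\subset\Omega$ be measurable and invariant under $G$ and complementation. Let $S_0$ consist of those $H\in S$ that cross almost no member of $S$.

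We use the decomposition of a measurable graph into components \cite{Ja}, applied to a probability measure equivalent to $\mu|_S$. It partitions $S-S_0$, uniquely up to null sets, into countably many sets $\C$ of positive measure. Almost every crossing pair lies in a single $\C$. Whenever $\C$ is divided into two parts of positive measure, the crossing pairs with one member in each part have positive measure. We call these sets the \emph{components} of $S$. The group $G$ permutes them. Each is preserved by complementation, since $H$ and $H^c$ cross the same sets.

\begin{lemma}\label{tree}
Let $\rho$ be a measure on $2^V-\{\emptyset,V\}$, invariant under $G$ and complementation, such that almost no pair of sets crosses. Suppose $d(x,y)=\rho\{H:x\in H,\ y\notin H\}$ is finite and unbounded. Then $G$ acts without a fixed point on an $\R$-tree. Moreover, each arc stabilizer preserves some member of any prescribed conull family of sets.
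\end{lemma}

\begin{proof}
Of the three ways to divide four vertices into two pairs, at most one is realized with positive measure. So $d$ satisfies the four-point condition, and $(V,d)$ spans an $\R$-tree on which $G$ acts with unbounded orbits.

Every arc has a subarc in a segment $[x,y]$ with $x,y\in V$. Identify this segment with $[0,d(x,y)]$. The projection of $z\in V$ to it is
\[
\pi(z)=\rho\{H:x\in H,\ y\notin H,\ z\notin H\}.
\]
Restrict $\rho$ to $\{x\in H,\ y\notin H\}$. There the events $\{z\notin H\}$ are nested up to null sets, so $\{z_1,\dots,z_k\notin H\}$ has measure $\min_i\pi(z_i)$. This restriction of $\rho$ is therefore the image of Lebesgue measure under $s\mapsto\{z:\pi(z)<s\}$. The stabilizer of an arc preserves this set for each $s$ interior to the arc.
\end{proof}

\begin{theorem}\label{dich}
If $d_S$ is unbounded, then one of the following holds.
\begin{enumerate}
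\item Some component of $S$ is $G$-invariant.
\item $G$ acts without a fixed point on an $\R$-tree in which each arc stabilizer is negligible or has a finite index subgroup preserving a component of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $H$ satisfies Theorem \ref{mu}(3). Its stabilizer is negligible by (D4): if a finitely generated group $J_0$ preserves $H$ and $e\in\delta H$, then $g\mapsto ge$ is an injective Lipschitz map $J_0\to\Gamma_H$. So if $d_{S_0}$ is unbounded, Lemma \ref{tree} gives (2).

We may now assume that $\sum_\C d_\C$ is unbounded. The \emph{cells} of $\C$ are the classes of the relation $d_\C=0$ on $V$. There are at least two, and almost every $H\in\C$ is a union of cells.

\medskip
\noindent\textbf{Claim 1.} Distinct components $\C$ and $\C'$ canonically determine a cell $U$ of $\C$ and a cell $U'$ of $\C'$ with $U\cup U'=V$.

Write $K\prec H$ if $H$ contains $K$ or $K^c$. For almost every $(H,K)\in\C\times\C'$, exactly one of $K\prec H$ and $K\prec H^c$ holds. If $K_1\prec H$ and $K_2\prec H^c$, then $K_1$ and $K_2$ do not cross. Since $\C'$ is a component, for almost every $H\in\C$ the same alternative holds for almost every $K\in\C'$. Say that $H$ \emph{faces} $\C'$ if this alternative is $K\prec H$.

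For almost every pair in which $H\in\C$ faces $\C'$ and $K\in\C'$ faces $\C$, we have $K\prec H$, $H\prec K$ and $H\ne K$. This forces $H\cup K=V$. Let $U$ be the set of vertices lying in almost every $H\in\C$ that faces $\C'$, and define $U'$ symmetrically. By Fubini's theorem $U\cup U'=V$. Each of $U,U'$ is empty or a cell. No cell is all of $V$, so neither is empty.

\medskip
\noindent\textbf{Claim 2.} For each edge $e$, only finitely many components have $d_\C(e)>0$, where $d_\C(e)$ is the distance between the ends of $e$.

Call a triangle \emph{central} for $\C$ if its vertices lie in three different cells of $\C$. By Claim 1, a triangle is central for at most one component. There are finitely many orbits of triangles. So the numbers $d_\C(e)$, with $e$ a side of a triangle central for $\C$, form a finite set. As $\sum_\C d_\C(e)<\infty$, it suffices to show that every positive value $d_\C(e)$ is in this set.

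Consider all edges joining the same two cells as $e$. They have the same $d_\C$-length. Let $W$ be the component containing $e$ of the subgraph of $\Lambda$ that they span. Suppose no edge of $W$ is a side of a triangle central for $\C$. Then every triangle meeting $W$ has two sides in $W$ and its third side inside a cell. So almost every $H\in\C$ that cuts an edge of $W$ has $\delta H=W$. These $H$ have positive measure, and by Lemma \ref{share} they cross almost no member of $\C$. This is impossible, and Claim 2 follows.

\medskip
By Claim 2 there are finitely many $G$-orbits of pairs $(\C,e)$ with $d_\C(e)>0$. Hence there are finitely many orbits of components, and the stabilizer of a component has finitely many orbits on its cells.

Let $\rho$ count the cells of all components and their complements, with multiplicity. By Claim 1 no two of these sets cross. By Claim 2 the associated pseudometric $d$ is finite, and a given set is a cell of only finitely many components. So if $d$ is unbounded, Lemma \ref{tree} gives (2).

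Suppose $d$ is bounded. Then boundedly many components separate any two vertices, so some $d_\C$ is unbounded. Let $P$ be the stabilizer of this $\C$. No finite index subgroup of $P$ preserves a cell, for otherwise the $d_\C$-distance to that cell would take only finitely many values.

If $1<[G:P]<\infty$, Claim 1 applied to $\C$ and a distinct translate gives such a cell. If $[G:P]=\infty$, use the circumcenter argument of Lemma \ref{unb}. It gives an invariant $\{0,1\}$-valued function $\eta$ on pairs (component, cell) which, with finitely many exceptions, equals 1 exactly when the cell contains $v_0$. Some translate of $\C$, and hence $\C$ itself, then has exactly one cell with $\eta=1$. That cell is preserved by $P$. Both cases are contradictory, so $P=G$.
\end{proof}

\section{Stabilizers of crossing components}\label{stabs}

Take a Poisson process on $\Omega\times[0,\infty)$ whose intensity is the product of $\mu$ and Lebesgue measure. Let $\omega$ be the family of first coordinates of its points. Let $\omega_j$ be the subfamily with second coordinate in $[j-1,j)$. Call $f\in\D(\Lambda)$ \emph{admissible} if there are numbers $f(H)$, for $H\in\omega$, such that
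\[
\sum_{H\in\omega_j}\ \sum_{e\in\delta H}\big(f(e)-f(H)\big)^2<\infty\qquad\text{for every }j.
\]
The \emph{values} $f(H)$ are unique, and
\begin{equation}\label{same}
f(H)=f(K)\quad\text{whenever }\delta H\cap\delta K\text{ is infinite.}
\end{equation}

\begin{lemma}\label{dense}
Almost surely, the admissible functions are dense in $\D(\Lambda)$.
\end{lemma}

\begin{proof}
We use von Neumann dimension for the measure preserving action of $G$ on the Poisson process \cite{Ga}. Consider a random graph mapping equivariantly to $\Lambda$, with fibers of finite expected size. An equivariant random closed subspace of its $\ell^2$ edge space has a dimension, namely the expected sum of the diagonal entries of its projection at the edges over $F_0$. The kernel of a bounded equivariant operator has codimension at most the dimension of the target. Codimension is countably subadditive under intersection, and a subspace of dimension 0 is almost surely zero.

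Fix $\varepsilon>0$ and $j$. Let $\Gamma$ be the disjoint union of the graphs $\Gamma_H$ for $H\in\omega_j$. The number of its edges over a given edge of $\Lambda$ has finite mean. Consider the elements of $\Z=\nabla\D(\Lambda)$ that vanish on every edge with more than $k$ preimages. For large $k$ they form a subspace of codimension less than $\varepsilon2^{-j}$. On this subspace the pullback $T$ to $\Gamma$ is bounded. By Theorem \ref{mu}(3) it takes values in the closure of $\nabla(\ell^2)$.

The spectral subspace of $\nabla\nabla^*$ on $\Gamma$ for the interval $(0,s)$ has dimension tending to 0 with $s$. So for small $s$ there is a subspace $\Z_j\subset\Z$, of codimension less than $2\varepsilon2^{-j}$, which $T$ maps into the spectral subspace for $[s,\infty)$. The latter lies in $\nabla(\ell^2)$. Hence $f$ is admissible whenever $\nabla f\in\bigcap_j\Z_j$. This intersection has codimension at most $2\varepsilon$. Let $\varepsilon$ tend to 0 along a sequence.
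\end{proof}

Call a component $\C$ \emph{tight} if, almost surely, each admissible function has equal values on any two crossing members of $\omega\cap\C$.

\begin{lemma}\label{tight}
The stabilizer of a tight component is negligible.
\end{lemma}

\begin{proof}
As a set, $\omega\cap\C$ is distributed like an infinite independent sample from a probability measure equivalent to $\mu|_\C$. Such a sample from a connected measurable graph almost surely spans a connected graph \cite{Ja}. So each admissible $f$ has a single value $\kappa$ on $\omega\cap\C$.

Let $J_0$ be a finitely generated subgroup of the stabilizer. By (D2) we may assume that $J_0$ is transient. Choose $e$ with $d_\C(e)>0$ and put
\[
I_j=\{g\in J_0: ge\in\delta H\text{ for some }H\in\omega_j\cap\C\}.
\]
Each $I_j$ is a $J_0$-invariant random set, and almost surely $1\in I_j$ for some $j$. On the event $1\in I_j$, an independent simple random walk from $1$ almost surely visits $I_j$ infinitely often, by Poincar\'e recurrence.

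The function $g\mapsto f(ge)-\kappa$ is square summable on $I_j$. So its limit along the walk is 0, and by (D3) it lies in $\D_0(J_0)$. Those $f\in\D(\Lambda)$ that are constant at infinity on $J_0$ form a closed subspace. By Lemma \ref{dense} it is all of $\D(\Lambda)$.
\end{proof}

Partition $\Omega$ into $\Omega_1$, $\Omega_2$ and $\Omega_3$ according as $\Gamma_H$ has one end, two ends, or at least three ends. We study these sets by mass transport (see \cite{AL}). For a $G$-invariant measure on a space of objects $\xi$, and a $G$-invariant function $\tau(\xi;e,e')\ge0$,
\[
\int\sum_{e\in E_0}\sum_{e'\in E}\tau(\xi;e,e')=\int\sum_{e\in E_0}\sum_{e'\in E}\tau(\xi;e',e).
\]
One consequence is the following.

\begin{itemize}
\item[(MT)] Suppose $I(\xi)\subset E$ is equivariant and infinite, and each event $\{e\in I(\xi)\}$ has finite measure. Then a finite nonempty set of edges can be chosen equivariantly only for a null set of $\xi$.
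\end{itemize}
To see this, let each edge of $I(\xi)$ divide a unit of mass equally among the chosen edges.

A set $a\subset\delta H$ has \emph{finite boundary} if only finitely many edges of $\Gamma_H$ leave it. If in addition $a$ and $\delta H-a$ are infinite, we call $a$ a \emph{branch}.

\begin{lemma}\label{many}
For almost every $H\in\Omega_3$, the indicator function of a branch of $\Gamma_H$ is never constant at infinity.
\end{lemma}

\begin{proof}
We first show that $\Gamma_H$ is almost always transient. Let $I_r$ be the set of centers of those $r$-balls in $\Gamma_H$ whose complements have at least three infinite components. If the assertion fails, then for some $r$ there is an invariant set of positive measure on which $\Gamma_H$ is recurrent and $I_r\ne\emptyset$.

The trifurcation count of Burton and Keane \cite{BK} gives $|I_r\cap F|\le k|\partial F|$ for every finite $F\subset\delta H$. Here $\partial F$ is the edge boundary, and $k$ depends only on $r$ and $\Delta$. Summing over level sets gives $\sum_{I_r}\psi\le k\|\nabla\psi\|_1$ for finitely supported $\psi\ge0$.

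The operator $Q_0$ is the transition matrix of a symmetric lazy walk. Take $\psi=Q_0^me$, sum over $e\in E_0\cap\delta H$, and integrate over our invariant set. Mass transport on both sides gives
\[
0<\int|I_r\cap E_0|\,d\mu\le k\int\sum_{e\in E_0\cap\delta H}\ \sum_{e'\sim e}\|Q_0^me-Q_0^me'\|_1\,d\mu .
\]
For an irreducible aperiodic recurrent chain, the $\ell^1$-distance between the $m$-step distributions from any two states tends to 0 \cite{Or}. So the right side tends to 0, a contradiction.

Now let $\Gamma_H$ be transient. Call $a\subset\delta H$ \emph{thin} if it has finite boundary and $1_a\in\D_0(\Gamma_H)$. Multiplication by the indicator of a set with finite boundary preserves $\D_0$. So finite unions of thin sets are thin, and so are their subsets with finite boundary. For the same reason, if a branch $a$ has $1_a\in\D_0+\R$, then $a$ or its complement is thin. By (D2), $\delta H$ is not thin. It suffices to show that almost always there is no infinite thin set.

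Otherwise, for some $r$ and a set of $H$ of positive measure, there are pairs $(z,a)$ with $a$ an infinite thin component of $\Gamma_H-B(z,r)$. Take two such pairs $(z,a)$ and $(z',a')$ with disjoint balls and with $a\cap a'\ne\emptyset$. If $B(z',r)\not\subset a$, then $a\cup B(z,r)\subset a'$, and symmetrically. The remaining possibility gives $a\cup a'=\delta H$, which is excluded. So one of $a,a'$ strictly contains the other.

There is no infinite strictly increasing chain of these sets. For their indicators would be bounded in $\D_0$ and converge pointwise to 1, giving $1\in\D_0$. Thus maximal pairs exist. Those containing a given vertex have centers within $2r$ of one another, so their number is bounded. For each maximal pair $(z,a)$, let every point of $a$ send a unit of mass to $z$. The mass sent from a point is bounded, while $z$ receives infinite mass. This contradicts mass transport.
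\end{proof}

\begin{theorem}\label{onethree}
All components of $\Omega_1$ and of $\Omega_3$ are tight.
\end{theorem}

\begin{proof}
Let $f$ be admissible, and let $H,K\in\omega$ be crossing members of such a component. By (\ref{same}) we may assume that $\delta H\cap\delta K$ is finite. By Corollary \ref{splits} we may assume that $K$ splits $H$. Let $I$ be the set of edges inside $K$. Then $a=I\cap\delta H$ is a branch, so $H\in\Omega_3$.

Put $f'=(f-f(K))1_I$. An edge of $\Lambda$ leaving $I$ ends in $\delta K$, where $f-f(K)$ is square summable. So $f'\in\D(\Lambda)$. By Theorem \ref{mu}(3), $f'$ is constant at infinity on $\Gamma_H$. But on $\delta H$ it differs from $(f(H)-f(K))1_a$ by a square summable function. Lemma \ref{many} gives $f(H)=f(K)$.
\end{proof}

We turn to $\Omega_2$. Recall that $H^2(G;\F_2G)$ is the kernel of the map $H^2_c(X;\F_2)\to H^2(X;\F_2)$. If $H\in\Omega_2$ and $a$ is a branch of $\Gamma_H$, the coboundary $\delta a$ is a finite set of triangles. Let $c(H)\in H^2(G;\F_2G)$ be its class. The sum of two branches is finite or cofinite in the cocycle $\delta H$, so $c(H)$ does not depend on $a$.

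\begin{lemma}\label{two}
\begin{enumerate}
\item For almost every $H\in\Omega_2$, $c(H)\ne0$.
\item Let $H,K\in\Omega_2$ with $c(H)\ne0$. If $K$ splits $H$ and $\delta H\cap\delta K$ is finite, then $c(H)=c(K)$.
\item For almost every pair $H,K\in\Omega_2$ with $\delta H\cap\delta K$ infinite, this set accumulates at both ends of $\Gamma_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r$ be least such that some $r$-ball separates the ends of $\Gamma_H$. By (MT), almost always there are infinitely many such balls. They give branches $a_1,a_2,\dots$ containing the same end. The sets $\delta a_i$ lie in finitely many $G$-orbits, and the finite sets $a_1+a_i$ have size tending to infinity.

If $c(H)=0$, then $\delta a_i=\delta b_i$ with $|b_i|$ bounded. So $a_1+a_i+b_1+b_i=\delta F_i$ for some finite $F_i\subset V$. For large $i$, passing from $H$ to $H+F_i$ reduces the number of cut edges. This contradicts minimality.

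(2) Let $a$ be the set of edges of $\delta H$ inside $K$, and $a'$ the set of edges of $\delta K$ inside $H$. Both have finite boundary, and $a$ is a branch. The cocycle $\delta(H\cap K)$ differs from $a+a'$ by a finite set, so $[\delta a']=[\delta a]=c(H)\ne0$. Thus $a'$ is neither finite nor cofinite in $\delta K$. It is a branch, and $[\delta a']=c(K)$.

(3) Suppose $I=\delta H\cap\delta K$ is infinite and does not accumulate at the end $\zeta$. Consider those $e\in I$ for which $B(e,r)$ meets every proper ray in $\Gamma_H$ from $I$ to $\zeta$. This set is nonempty for large $r$. It is finite, since one such ray passes within $r$ of only finitely many points of $I$. Take the least $r$ for which it is nonempty, and apply (MT) to $\mu\times\mu$.
\end{proof}

Let $\Omega_2'$ consist of those $H\in\Omega_2$ such that $c(K)=c(H)$ for almost every $K\in\Omega_2$ crossing $H$. Put $\Omega_2''=\Omega_2-\Omega_2'$.

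\begin{theorem}\label{twoends}
The stabilizer of a component of $\Omega_2'$ fixes a nonzero element of $H^2(G;\F_2G)$. All components of $\Omega_2''$ are tight.
\end{theorem}

\begin{proof}
The function $c$ takes countably many values, and it agrees on almost every crossing pair in $\Omega_2'$. So it is almost everywhere constant on each component of $\Omega_2'$. The constant is nonzero by Lemma \ref{two}(1).

Let $f$ be admissible, and let $H,K\in\omega\cap\Omega_2''$ cross. As before, we may assume that $\delta H\cap\delta K$ is finite and that $K$ splits $H$. Then $c(H)=c(K)$. By the definition of $\Omega_2''$, almost surely $\omega$ contains some $L\in\Omega_2$ that crosses $H$ and has $c(L)\ne c(H)$.

By Corollary \ref{splits} and Lemma \ref{two}(2), $\delta H\cap\delta L$ is infinite. It accumulates at both ends of $\Gamma_H$, by Lemma \ref{two}(3), so $K$ splits $L$. Since $c(L)\ne c(K)$, Lemma \ref{two}(2) shows that $\delta L\cap\delta K$ is also infinite. Now (\ref{same}) gives $f(H)=f(L)=f(K)$.
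\end{proof}

\section{Proof of the main theorem}\label{proof}

We need two known results. A \emph{virtual surface group} is a group with a finite index subgroup that is the fundamental group of a closed aspherical surface. Such a group is semistable at $\infty$.

\begin{itemize}
\item (Bowditch \cite{Bo}.) If $G$ is finitely presented, $\F$ is a field, and $H^2(G;\F G)$ has a 1-dimensional $G$-invariant subspace, then $G$ is a virtual surface group.
\item (Dunwoody and Swenson \cite{DS}.) If $G$ is finitely generated and 1-ended, and has an infinite cyclic subgroup $J$ such that the pair $(G,J)$ has more than one end, then $G$ is a virtual surface group or splits over a 2-ended subgroup.
\end{itemize}

\begin{lemma}\label{annulus}
If an element $g$ of infinite order fixes a nonzero $c\in H^2(G;\F_2G)$, then $\langle g^2\rangle\backslash X$ has more than one end.
\end{lemma}

\begin{proof}
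Represent $c$ by a finite 2-cochain $z$, and write $z+gz=\delta b$ with $b$ finite. The locally finite sum $\sum_{i\in\mathbb Z}g^ib$ is a $g$-invariant cocycle, say $\delta U$. Then $h=g^2$ preserves $U$, and $\delta U$ has finitely many $\langle h\rangle$-orbits. It suffices to show that $U$ and $U^c$ each have infinitely many.

If not, say $U=\sum h^iF$ with $F$ finite. Then $\sum h^i(b+gb+\delta F)=0$. The action on edges is free, so $b+gb+\delta F=b'+hb'$ for some finite $b'$. Applying $\delta$ shows that the finite cochain $z+\delta b'$ is $h$-invariant, hence zero. This gives $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Take $\mu$ from Theorem \ref{mu}. The sets $\Omega_1,\Omega_2',\Omega_2'',\Omega_3$ are invariant under $G$ and complementation, and they partition $\Omega$. So $d_S$ is unbounded for one of them, $S$. Apply Theorem \ref{dich} to $S$.

Suppose $S\ne\Omega_2'$. By Theorems \ref{onethree} and \ref{twoends} and Lemma \ref{tight}, the stabilizer of each component of $S$ is negligible. In case (1) of Theorem \ref{dich}, $G$ is negligible, so $\bet(G)=0$. In case (2), all arc stabilizers are negligible.

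Suppose $S=\Omega_2'$. By Theorem \ref{twoends}, the stabilizer of each component fixes a nonzero class in $H^2(G;\F_2G)$. Since $G$ is not semistable at $\infty$, it is not a virtual surface group. So Bowditch's theorem excludes case (1). If all the component stabilizers are periodic, the tree of case (2) is as required. Otherwise Lemma \ref{annulus} and the theorem of Dunwoody and Swenson show that $G$ splits over a 2-ended subgroup. That subgroup is negligible, so the Bass--Serre tree is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Since $\bet(G)>0$, the group is infinite. By property F$\R$ and Stallings' theorem it is 1-ended. Both alternatives of Theorem \ref{MT} are excluded, so $G$ is semistable at $\infty$. The last assertion follows from \cite{GM}.
\end{proof}

\end{document}
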